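\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Sheffer sequences and the critical line]{On the zeros of certain Sheffer sequences:\\ a short proof for all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Sheffer polynomials $H_n(x)$ generated by $Q(z)^{x}Q(-z)^{1-x}$, where $Q$ is a real quadratic with real zeros and $Q(0)Q'(0)\neq0$. For $Q$ with distinct positive zeros, Cheon, Forg\'acs, Kim and Tran used the saddle point method to prove that, when $n$ is large, every zero of $H_n$ other than $0$ and $1$ has real part $1/2$. We give an elementary proof which works for every $n\ge3$. It expresses $H_n$ as a beta integral of a Chebyshev polynomial and proceeds by induction on the degree.
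\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial sequence is a \textit{Sheffer sequence} if its exponential generating function has the form $g(z)e^{xf(z)}$, where $g(0)\ne0$, $f(0)=0$ and $f'(0)\neq0$. Some of these sequences have all their zeros on a vertical line. A well-known example comes from the Mellin transforms of the Laguerre functions, treated by Bump, Choi, Kurlberg and Vaaler \cite{BCKV}; there $f(z)=\log\frac{1-z}{1+z}$. Coffey and Lettington \cite{CL} found the same behavior for Mellin transforms of Chebyshev and Gegenbauer functions. In both settings the polynomials belong to classical hypergeometric families.

Cheon, Forg\'acs, Kim and Tran \cite{CFKT} considered the sequence $(H_n(x))_{n\ge0}$ generated by $Q(z)^xQ(-z)^{1-x}$, where $Q(z)=(z_1-z)(z_2-z)$ and $0<z_1<z_2$. Their main result \cite[Theorem 5]{CFKT} states that for all large $n$, the zeros of $H_n$ other than $0$ and $1$ lie on the critical line $\Re x=1/2$. The proof estimates a contour integral by the saddle point method, with separate arguments where saddle points merge or approach a branch point, and then counts zeros by the argument principle. Cheon, Forg\'acs and Tran built on these estimates in \cite{CFT1} to allow more general factors $g$, again for large $n$. In \cite{CFT2} they treated a family with $f(z)=\log\frac{1-z}{1+z}$ by similar methods. We know of no earlier proof of the theorem of \cite{CFKT} that avoids asymptotic analysis.

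The purpose of this paper is to give such a proof. It uses the binomial series, Euler's beta integral, one integration by parts, and a comparison of two moduli. It also yields more: the conclusion holds for every $n\geq3$, and the zeros of $Q$ may be equal or have opposite signs. We do not address the more general factors $g$ of \cite{CFT1}.

The individual tools are classical. The comparison of moduli in Lemma \ref{lem:lower} is P\'olya's \cite{Polya}, and a version with linear coefficients, like ours, is used in \cite{BCKV}. After the substitution $v=\tanh y$, our beta transform is, up to normalization, the Fourier transform with which Koelink \cite{Koelink} maps Jacobi polynomials to continuous Hahn polynomials, and identities of the type \eqref{eq:parts} appear in his paper. The last step of Proposition \ref{prop:key} is the usual half-plane argument for continued fractions, as in \cite{Wall}. What we add is the representation \eqref{eq:rep}, and the observation that these tools combine into an induction when the parameter of the transform is matched with the parameter of Gegenbauer's differential equation.

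\subsection{Organization}
Section \ref{sec:zeros} opens with the main result (Theorem \ref{thm:main}). In Section \ref{sec:beta} we define transforms $B_\lambda$ on polynomials, and show that a zero-free half-plane passes from $B_{\lambda+1}[P]$ to $B_\lambda[P]$ (Lemmas \ref{lem:identities} and \ref{lem:lower}). In Section \ref{sec:rep} we identify $H_n(x)/(x(x-1))$ with the transform of a rescaled Chebyshev polynomial (Lemma \ref{lem:rep}). Section \ref{sec:final} contains the induction (Proposition \ref{prop:key}) and the proof of the theorem, followed by remarks on its sharpness and on the simplicity of the zeros.

\section{The zeros of the Sheffer sequence}\label{sec:zeros}

As usual, $Q(z)^xQ(-z)^{1-x}$ denotes the power series $Q(-z)\bigl(Q(z)/Q(-z)\bigr)^x$, where the power takes the value $1$ at $z=0$.

\begin{thm}\label{thm:main}
Let $Q$ be a real quadratic polynomial with real zeros and $Q(0)Q'(0)\ne0$, and define $(H_n(x))_{n\geq0}$ by
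\begin{equation}\label{eq:gen}
\sum_{n=0}^\infty H_n(x)\frac{z^n}{n!}=Q(z)^xQ(-z)^{1-x}.
\end{equation}
Then for every $n\ge3$, the quotient $H_n(x)/(x(x-1))$ is a polynomial, and all of its zeros lie on the line $\Re x=1/2$.
\end{thm}

The choice $Q(z)=(z_1-z)(z_2-z)$ with $0<z_1<z_2$ gives \cite[Theorem 5]{CFKT}.

Replacing $Q(z)$ by $Q(\rho z)/Q(0)$, with $\rho=2Q(0)/Q'(0)$, multiplies each $H_n$ by a nonzero constant. We may therefore assume that
\begin{equation}\label{eq:Q}
Q(z)=1+2z+qz^2,\qquad q\le1,
\end{equation}
where the inequality says that the zeros of $Q$ are real. Throughout, $(a)_k=a(a+1)\cdots(a+k-1)$ is the rising factorial.

\subsection{The beta transform}\label{sec:beta}

\begin{defn}
For $\lambda>0$, $|\Re s|<\lambda/2$ and $P\in\mathbb{C}[v]$, set
\[
w_{\lambda,s}(v)=(1+v)^{\lambda/2+s-1}(1-v)^{\lambda/2-s-1}
\qquad\text{and}\qquad
B_\lambda[P](s)=\frac{\int_{-1}^1P(v)\,w_{\lambda,s}(v)\,dv}{\int_{-1}^1w_{\lambda,s}(v)\,dv}.
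\]
\end{defn}

By Euler's beta integral, the denominator equals $2^{\lambda-1}\Gamma(\lambda/2+s)\Gamma(\lambda/2-s)/\Gamma(\lambda)\ne0$, and
\begin{equation}\label{eq:moments}
B_\lambda\left[\left(\frac{1\pm v}{2}\right)^k\right](s)=\frac{(\lambda/2\pm s)_k}{(\lambda)_k}\qquad(k\ge0).
\end{equation}
Hence $B_\lambda[P]$ is a polynomial in $s$ of the same degree as $P$, and as such it is defined for all $s\in\mathbb{C}$.

\begin{lem}\label{lem:identities}
For $\lambda>0$, $P\in\mathbb{C}[v]$ and $s\in\mathbb{C}$,
\begin{align}
2\lambda\,B_\lambda[P](s)&=(\lambda+2s)\,B_{\lambda+1}[P]\left(s+\tfrac12\right)+(\lambda-2s)\,B_{\lambda+1}[P]\left(s-\tfrac12\right),\label{eq:shift}\\
2s\,B_\lambda[P](s)&=B_\lambda\left[(v^2-1)P'+\lambda vP\right](s).\label{eq:parts}
\end{align}
\end{lem}

\begin{proof}
Both are polynomial identities in $s$, so we may assume that $|\Re s|<\lambda/2$. Since $(1\pm v)w_{\lambda,s}=w_{\lambda+1,s\pm1/2}$, we have
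\[
B_\lambda[(1\pm v)P](s)=B_\lambda[1\pm v](s)\;B_{\lambda+1}[P]\left(s\pm\tfrac12\right)=\frac{\lambda\pm2s}{\lambda}\,B_{\lambda+1}[P]\left(s\pm\tfrac12\right).
\]
Adding these two equations gives \eqref{eq:shift}. Next, the function $(v^2-1)P\,w_{\lambda,s}$ tends to $0$ at $v=\pm1$, and its derivative is
\[
\left((v^2-1)P'+\lambda vP-2sP\right)w_{\lambda,s}.
\]
Integrating over $(-1,1)$ gives \eqref{eq:parts}.
\end{proof}

We call a polynomial in $s$ \textit{stable} if it does not vanish at any point of the open half-plane $\Re s>0$. In particular, the zero polynomial is not stable.

\begin{lem}\label{lem:lower}
Let $\lambda>0$ and $P\in\mathbb{C}[v]$. If $B_{\lambda+1}[P]$ is stable, then so is $B_\lambda[P]$.
\end{lem}

\begin{proof}
Write $g=B_{\lambda+1}[P]$ and let $\Re s>0$. Every zero $r$ of $g$ satisfies $\Re(s-r)>0$, and therefore $|s+\frac12-r|>|s-\frac12-r|$. Multiplying over the zeros, we get $|g(s+\frac12)|\ge|g(s-\frac12)|$. Moreover $g(s+\frac12)\ne0$ and $|\lambda+2s|>|\lambda-2s|$. Thus the first term on the right side of \eqref{eq:shift} has larger modulus than the second, and their sum is not zero.
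\end{proof}

\subsection{An integral representation of $H_n$}\label{sec:rep}

Define the rescaled Chebyshev polynomials $U_m(v)=(2v)^m+\cdots$ by
\[
R(v,z):=\frac1{1-2vz+qz^2}=\sum_{m=0}^\infty U_m(v)z^m.
\]
They satisfy Chebyshev's differential equation in the form
\begin{equation}\label{eq:cheb}
(v^2-q)U_m''+3vU_m'=m(m+2)U_m.
\end{equation}
Indeed, \eqref{eq:cheb} is the coefficient of $z^m$ in the identity $(v^2-q)R_{vv}+3vR_v=z^2R_{zz}+3zR_z$, both sides of which equal $8(v^2-q)z^2R^3+6vzR^2$.

\begin{lem}\label{lem:rep}
Let $Q$ be as in \eqref{eq:Q}. Then for $n\ge3$,
\begin{equation}\label{eq:rep}
H_n(x)=8\,n!\;x(x-1)\,B_3[U_{n-2}]\left(x-\tfrac12\right).
\end{equation}
\end{lem}

\begin{proof}
We work with formal power series in $z$, and apply $B_3$ to each coefficient. Put
\[
s=x-\frac12,\qquad u=\frac{1-v}2,\qquad y=1-\frac{Q(z)}{Q(-z)}=-\frac{4z}{Q(-z)}.
\]
By \eqref{eq:moments}, the coefficient of $y^{k+2}$ in the binomial series for $(1-y)^x$ is
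\[
\frac{(-x)_{k+2}}{(k+2)!}=\frac{x(x-1)}2\cdot\frac{(2-x)_k}{(3)_k}=\frac{x(x-1)}2\,B_3[u^k](s).
\]
Consequently,
\[
(1-y)^x=1-xy+\frac{x(x-1)}2\,y^2\,B_3\left[\frac1{1-uy}\right](s).
\]
We multiply by $Q(-z)$ and use $Q(-z)(1-uy)=Q(-z)+4uz=1-2vz+qz^2$ to obtain
\begin{equation}\label{eq:expansion}
Q(z)^xQ(-z)^{1-x}=Q(-z)+4xz+8x(x-1)z^2\,B_3[R](s).
\end{equation}
Comparing the coefficients of $z^n$ gives \eqref{eq:rep}.
\end{proof}

\subsection{The zeros of the polynomials $H_n$}\label{sec:final}

The number $3$ occurs both as the parameter of the transform in \eqref{eq:rep} and as a coefficient in \eqref{eq:cheb}. The next result shows that this agreement forces stability.

\begin{prop}\label{prop:key}
Let $q\le1$ and $\lambda>0$, and let $P$ be a nonzero polynomial such that
\begin{equation}\label{eq:ode}
(v^2-q)P''+\lambda vP'=cP
\end{equation}
for some constant $c$. Then $B_\lambda[P+\tau P']$ is stable for every $\tau\in\mathbb{C}$ with $\Re\tau\ge0$.
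\end{prop}

\begin{proof}
We use induction on $m=\deg P$, for all $\lambda>0$ at once. If $m=0$, then $B_\lambda[P+\tau P']$ is a nonzero constant. Let $m\ge1$. Comparing leading coefficients in \eqref{eq:ode} shows that $c=m(m+\lambda-1)>0$.

Differentiating \eqref{eq:ode} gives
\[
(v^2-q)P'''+(\lambda+2)vP''=(c-\lambda)P',
\]
so $P'$ satisfies the hypothesis with $\lambda+2$ in place of $\lambda$. By induction, $B_{\lambda+2}[P'+\sigma P'']$ is stable whenever $\Re\sigma\ge0$. Two applications of Lemma \ref{lem:lower} now show that
\begin{equation}\label{eq:hyp}
B_\lambda[P'+\sigma P'']\ \text{ is stable whenever }\Re\sigma\ge0.
\end{equation}

On the other hand, \eqref{eq:ode} can be written as $cP=\left((v^2-1)P''+\lambda vP'\right)+(1-q)P''$. Applying $B_\lambda$, and using \eqref{eq:parts} for the polynomial $P'$, we find that
\[
c\,B_\lambda[P](s)=2s\,B_\lambda[P'](s)+(1-q)\,B_\lambda[P''](s).
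\]
Now fix $s$ and $\tau$ with $\Re s>0$ and $\Re\tau\ge0$. Then $\Re(2s+c\tau)>0$, and the last equation gives
\[
c\,B_\lambda[P+\tau P'](s)=(2s+c\tau)\,B_\lambda[P'+\sigma P''](s),\qquad\text{where}\quad\sigma=\frac{1-q}{2s+c\tau}.
\]
Since $q\le1$, we have $\Re\sigma\ge0$. By \eqref{eq:hyp}, the right side is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge3$. By Lemma \ref{lem:rep}, the quotient $H_n(x)/(x(x-1))$ is the polynomial $8\,n!\,B_3[U_{n-2}](x-\frac12)$. By \eqref{eq:cheb} and Proposition \ref{prop:key} with $\lambda=3$ and $\tau=0$, it has no zeros with $\Re x>1/2$. The right side of \eqref{eq:gen} is invariant under $(x,z)\mapsto(1-x,-z)$, so $H_n(1-x)=(-1)^nH_n(x)$. Since $x(x-1)$ is invariant under $x\mapsto1-x$, the quotient has no zeros with $\Re x<1/2$ either.
\end{proof}

\begin{rem}
Neither the bound $n\geq3$ nor the reality of the zeros of $Q$ can be dropped. Equation \eqref{eq:expansion} holds for every $q$, and gives
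\[
H_2(x)=4(2x-1)^2+2q-4,\qquad H_4(x)=64x(x-1)\left((2x-1)^2+3(1-q)\right).
\]
If $q\le1$ and $q\ne0$, the zeros of $H_2$ are real and different from $0$, $1/2$ and $1$. If $q>1$, then $H_4(x)/(x(x-1))$ has two real zeros off the critical line.
\end{rem}

\begin{rem}
If the zeros of $Q$ are distinct, that is, if $q<1$, then the zeros of $H_n$ are simple for $n\ge3$. To see this, call a polynomial \textit{strictly stable} if it has no zeros with $\Re s\ge0$. Lemma \ref{lem:lower} holds for strict stability as well. This is clear when $P$ is constant, and otherwise $|g(s+\frac12)|>|g(s-\frac12)|$ for all $\Re s\ge0$, while $|\lambda+2s|\ge|\lambda-2s|$ and $\lambda+2s\neq0$. In the proof of Proposition \ref{prop:key}, the conditions $q<1$, $\Re\tau>0$ and $\Re s\ge0$ imply $\Re\sigma>0$. The same induction therefore shows that $F+\tau G$ is strictly stable whenever $\Re\tau>0$, where $F=B_3[U_{n-2}]$ and $G=B_3[U_{n-2}']$.

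Suppose that $F$ has a multiple zero $s_0$, which must lie on the imaginary axis. Then $G(s_0)\ne0$, so $F/G$ has a multiple zero at $s_0$. Hence $\Re(F(s)/G(s))<0$ at some nearby point $s$ with $\Re s>0$, and the choice $\tau=-F(s)/G(s)$ gives a contradiction. The formula for $H_4$ shows that a double zero does occur when $q=1$.
\end{rem}

\end{document}
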